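\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{xtheorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\meas}{meas}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\mm}{\mathbf{m}}

\begin{document}

\title[Deformations of the Hurwitz zeta-function]
{Maximal order and universality in all short intervals for analytic deformations of the Hurwitz zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the parameter of the Hurwitz zeta-function by a convergent power series in $1/(n+\alpha)$. For almost every such deformation, and in a fixed strip to the left of $\sigma=1$, we prove an asymptotic formula for the maximum on vertical lines. In particular, the Lindel\"of hypothesis holds there. We also prove universality in every interval of length $(\log T)^\theta$ and determine the critical exponent $\theta$.
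\end{abstract}

\maketitle

\section{Introduction and statements of results}\label{sec:1}
Write $s=\sigma+it$ and fix $0<\alpha\le1$. The Hurwitz zeta-function is the continuation of
\[
\zeta(s,\alpha)=\sum_{n=0}^\infty(n+\alpha)^{-s}.
\]
Limit theorems and universality theorems describe such a function at a typical height. They do not answer the following two questions, which concern all heights at once. How large does the function become up to height $T$? How long must one wait, starting from an arbitrary height, until a given analytic function is approximated? Even for the Riemann zeta-function, and even under the Riemann hypothesis, no asymptotic formula for the maximum is known.

In his work on Gonek's conjecture, Mine \cite{Mine} obtained universality near an algebraic irrational $\alpha$ by moving the parameter slightly. We also move the parameter, but we let it depend analytically on $n$ and keep $\alpha$ as its limit. Fix $0<\rho\le\alpha/4$, as small as one likes. For $\ba=(a_j)_{j\ge2}$ with $-1\le a_j\le1$, put
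\begin{equation}\label{eq:def}
\ell(x)=\log x+\sum_{j=2}^\infty a_j\Big(\frac{\rho}{x}\Big)^j,\qquad
\lambda_n=e^{\ell(n+\alpha)},\qquad
\zeta(s,\alpha,\ba)=\sum_{n=0}^\infty\lambda_n^{-s}.
\end{equation}
Thus $\lambda_n=n+\alpha+O(1/(n+1))$. Expanding in powers of $1/(n+\alpha)$ gives $\zeta(s,\alpha,\ba)=\zeta(s,\alpha)+\sum_{j\ge2}c_j(s)\zeta(s+j,\alpha)$ with polynomials $c_j$. Hence $\zeta(s,\alpha,\ba)$ is meromorphic on $\mathbb C$, and its only pole in $\sigma>0$ is a simple one at $s=1$.

These are zeta-functions of a classical type, going back to Mellin (see \cite{Mahler}). They include $\sum P(n)^{-s/d}$ for every real monic polynomial $P$ of degree $d$ whose roots lie within $\rho$ of $-\alpha$ and have mean $-\alpha$. For $\alpha=1$, the numbers $\lambda_n^2$ form the Dirichlet spectrum of a Sturm--Liouville operator on $[0,\pi]$, by \cite{PT}.

The words ``almost all $\ba$'' refer to the product $\PP$ of the uniform probability measures on $[-1,1]$. For almost all $\ba$ we answer both questions in a strip $\sigma_0<\sigma<1$. Throughout, $\sigma_0<1$ is an absolute constant, defined in Theorem \ref{thm:approx}. Let $I_0$ be the modified Bessel function, and put
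\begin{gather*}
G(\sigma)=\int_0^\infty\log I_0(v^{-\sigma})\,dv\qquad(1/2<\sigma<1),\\
G(1)=\int_0^1\Big(\log I_0\Big(\frac1v\Big)-\frac1v\Big)dv+\int_1^\infty\log I_0\Big(\frac1v\Big)dv .
\end{gather*}

\begin{xtheorem}\label{thm:1}
Let $\sigma_0\le\sigma<1$. For almost all $\ba$ we have, as $T\to\infty$,
\[
\max_{1\le t\le T}|\zeta(\sigma+it,\alpha,\ba)|
\sim\frac{G(\sigma)^\sigma}{\sigma^\sigma(1-\sigma)^{1-\sigma}}\,(\log T)^{1-\sigma}
\]
and
\[
\max_{1\le t\le T}|\zeta(1+it,\alpha,\ba)|=\log\log T+\gamma(\alpha,\ba)+G(1)+1+o(1),
\]
where $\gamma(\alpha,\ba)=\lim_{N\to\infty}\big(\sum_{n\le N}\lambda_n^{-1}-\log N\big)$.
\end{xtheorem}

\begin{xtheorem}\label{thm:2}
Let $K$ be a compact set with connected complement in the strip $\sigma_0<\sigma<1$, and let $\sigma_K=\min_{s\in K}\RE s$. Let $\theta>0$. For almost all $\ba$, the function $\zeta(s,\alpha,\ba)$ is universal on $K$ in every interval $[T,T+(\log T)^\theta]$ if $\theta>2-2\sigma_K$, and this fails if $\theta<2-2\sigma_K$.
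\end{xtheorem}

The precise meaning of Theorem \ref{thm:2} is given in Section \ref{sec:1.2}, together with an application to zeros.

The results have two limitations. First, although $\alpha$ may be any number, algebraic or not, the exceptional null set may contain $\ba=\mathbf 0$. So we prove neither Gonek's conjecture nor a new bound for $\zeta(s,\alpha)$ itself. Second, our value of $\sigma_0$ is extremely close to $1$, and we have not tried to optimize it.

\subsection{Universality and extreme values}\label{sec:1.1}
Voronin \cite{Voronin} discovered the universality of $\zeta(s)$. Bagchi \cite{Bagchi} and Gonek \cite{Gonek} proved it for $\zeta(s,\alpha)$, without a non-vanishing condition on the target, when $\alpha$ is transcendental or is rational and different from $1/2$ and $1$. Gonek conjectured the same for algebraic irrational $\alpha$, and partial results are due to Sourmelidis and Steuding \cite{SS} and to Mine \cite{Mine}.

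Laurin\v cikas \cite{Lau} began the study of universality in short intervals. For $\zeta(s)$, intervals of length $T^{1273/4053}$ are admissible \cite{Notes}. Lee and Pa\'nkowski \cite{LP} reached a power of $\log T$ under the Riemann hypothesis.

As for growth, Garunk\v stis and Steuding \cite{GaSt} asked whether the Lindel\"of hypothesis holds for Hurwitz and Lerch zeta-functions. Vinogradov's method gives the following bound; see \cite{Ford}.

\begin{theorem}[Richert, Ford]
For $0<\alpha\le1$, $1/2\le\sigma\le1$ and $t\ge3$,
\[
\zeta(s,\alpha)-\alpha^{-s}\ll t^{4.45(1-\sigma)^{3/2}}(\log t)^{2/3}.
\]
\end{theorem}

This is a positive power of $t$ on every line $\sigma<1$. For rational $\alpha$, the Lindel\"of bound in a half-plane follows from the recently announced zero-free half-plane for Dirichlet $L$-functions \cite{QRH}, but that route needs Euler products. The Lindel\"of hypothesis is also known for certain sequences whose terms are chosen independently at random \cite{BW}. The family \eqref{eq:def} is far more rigid, since up to height $T$ only $O(\log T)$ of the $a_j$ have a visible effect.

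The true size of the extreme values of $\zeta(s)$ is predicted by conjectures of Montgomery \cite{Mont} and Lamzouri \cite{Lam} for $1/2<\sigma<1$, and of Granville and Soundararajan \cite{GrSo} for $\sigma=1$. All three rest on one principle: a value occurs below height $T$ when the random model gives it probability larger than about $1/T$, and not otherwise. Theorem \ref{thm:1} proves this principle for $\zeta(s,\alpha,\ba)$.

\subsection{Statements of results}\label{sec:1.2}
The basis of the paper is an approximation by very few terms which has no exceptional heights.

\begin{theorem}\label{thm:approx}
There is an absolute constant $0<\delta<1/10$ such that, with $\sigma_0=1-\delta$, the following holds for almost all $\ba$. If $t\ge3$ and $N$ is an integer with $\frac12(\log t)^{6/5}\le N\le t$, then
\begin{gather}
\sum_{N<n\le N'}\lambda_n^{-it}\ll N^{1-2\delta}\qquad(N<N'\le2N),\label{eq:expsum}\\
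\zeta(s,\alpha,\ba)=\sum_{n=0}^N\lambda_n^{-s}+O(N^{-\delta})\qquad(\sigma_0\le\sigma\le2).\label{eq:approx}
\end{gather}
The implied constants depend on $\alpha,\rho,\ba$.
\end{theorem}

The saving in \eqref{eq:expsum} does not deteriorate as $\log t/\log N$ grows, whereas Vinogradov's method saves only an exponent of order $(\log N/\log t)^2$. The next result is the exact form of Theorem \ref{thm:2}.

\begin{theorem}\label{thm:short}
\textup{(i)} For almost all $\ba$ the following holds. Let $K$ be as in Theorem \ref{thm:2}, let $f$ be continuous on $K$ and analytic in its interior, and let $\epsilon>0$. If $\theta>2-2\sigma_K$ and $V=V(T)\ge(\log T)^\theta$, then
\[
\liminf_{T\to\infty}\frac1V\meas\Big\{\tau\in[T,T+V]\ \Big|\ \sup_{s\in K}|\zeta(s+i\tau,\alpha,\ba)-f(s)|<\epsilon\Big\}>0.
\]
\textup{(ii)} Let $\sigma_0<\sigma<1$ and $0<\theta<2-2\sigma$. For almost all $\ba$ there is a sequence $t_\nu\to\infty$ such that, for every fixed $s$ with real part $\sigma$,
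\[
\min\big\{|\zeta(s+i\tau,\alpha,\ba)|\ \big|\ t_\nu\le\tau\le t_\nu+(\log t_\nu)^\theta\big\}\to\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:zeros}
For almost all $\ba$ the following holds. Let $\sigma_0<\sigma_1<\sigma_2<1$ and $\theta>2-2\sigma_2$. If $T$ is large and $V\ge(\log T)^\theta$, then $\zeta(s,\alpha,\ba)$ has $\gg V$ zeros in the rectangle $\sigma_1<\sigma<\sigma_2$, $T\le t\le T+V$.
\end{theorem}

\subsection{Key ideas for the proof}\label{sec:1.3}
To control every $t\le T$, we must show that a bad event at a fixed height has probability less than $1/T$ with respect to $\ba$. This has to be extracted from about $\log T$ parameters.

The first idea is that these few parameters randomize many more than $\log T$ terms. A small integer combination of $H$ consecutive numbers $\ell(n+\alpha)$ must depend noticeably on one out of any $O(\sqrt H\log H)$ consecutive parameters. We prove this by the Chebyshev polynomial argument used to bound the multiplicity of the zero at $1$ of a polynomial with small coefficients; see Borwein, Erd\'elyi and K\'os \cite{BEK}. It follows that $(\log T)^{6/5}$ consecutive phases $\lambda_n^{-it}$ behave like independent variables, even on events of probability $T^{-9}$. The same holds at two heights simultaneously, and this gives the lower bounds.

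For longer sums, independence is impossible. The second idea is to show that averaging over $\ba$ detects Vinogradov's system of equations of degree $m\asymp\log T/\log N$. The full mean value theorem is not needed. Only $O(m)$ variables are required, but the estimate must be uniform when $N$ is as small as a power of $m$. A bounded number of steps of Linnik's $p$-adic method \cite{Linnik} provides this.

\subsection{Organization of the paper}\label{sec:1.4}
Section \ref{sec:2} treats the distribution of the phases. Theorem \ref{thm:approx} is proved in Section \ref{sec:3}, and Theorem \ref{thm:1} in Section \ref{sec:4}. Section \ref{sec:5} contains the proofs of Theorems \ref{thm:short} and \ref{thm:zeros}.

From now on, $T$ runs through large powers of $2$, and
\[
L=\log T,\qquad H=\lfloor L^{6/5}\rfloor .
\]
Implied constants may depend on $\alpha$, $\rho$ and other fixed quantities. They do not depend on $\ba$, except where Theorem \ref{thm:approx} is used. By the Borel--Cantelli lemma, events of probability $O(T^{-c})$ with $c>0$ almost surely occur for only finitely many $T$.

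\section{Distribution of the phases $\lambda_n^{-it}$}\label{sec:2}
Since $\rho\le\alpha/4$, we have for $x\ge\alpha$ and $k\ge1$
\begin{equation}\label{eq:deriv}
\tfrac12\le x\ell'(x)\le\tfrac32,\qquad
\ell^{(k)}(x)=(-1)^{k-1}(k-1)!\,x^{-k}\big(1+O_k(x^{-2})\big).
\end{equation}
For a finitely supported real sequence $w=(w_n)$, put
\[
W_j(w)=\sum_nw_n\Big(\frac{\rho}{n+\alpha}\Big)^j .
\]
Then $\sum w_n\log\lambda_n=\sum w_n\log(n+\alpha)+\sum_{j\ge2}a_jW_j(w)$. Integrating over each $a_j$ gives
\begin{equation}\label{eq:fourier}
\Big|\EE\prod_n\lambda_n^{-iw_n}\Big|\le\prod_{j\ge2}\min\{1,|W_j(w)|^{-1}\}.
\end{equation}
Let $\PP_T$ and $\EE_T$ denote probability and expectation when the $a_j$ with $j\le\sqrt L$ are fixed arbitrarily. Then \eqref{eq:fourier} holds for $\EE_T$, with the product restricted to $j>\sqrt L$. All estimates for $\PP_T$ below are uniform in the fixed values, so they also hold for $\PP$.

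\subsection{Lower bounds for power sums}
We write $\|Q\|_1$ for the sum of the absolute values of the coefficients of a polynomial $Q$.

\begin{lemma}\label{lem:cheb}
Let $x>0$, and let $w_0,\dots,w_H$ be integers with $w_0\ne0$ and $\sum|w_h|\le B$. Put $M=\lceil\sqrt H\log(4B)/\log2\rceil$. For every integer $b\ge0$ there is $j$ with $b\le j\le b+M$ and
\[
\Big|\sum_{h=0}^Hw_h\Big(\frac{x}{x+h}\Big)^j\Big|\ge\big(12(x+1)\big)^{-M}.
\]
\end{lemma}

\begin{proof}
Put $u_h=x/(x+h)$ and $z(u)=1+\big(1-(x+1)(1-u)\big)/H$. For $1\le h\le H$ we have $1\le(x+1)(1-u_h)\le h$, so $0\le z(u_h)\le1$. Also $z(u_0)=1+1/H$.

Let $Q(u)=C_M(z(u))$, where $C_M$ is the Chebyshev polynomial of degree $M$. Then $|Q(u_h)|\le1$ for $h\ge1$, while
\[
Q(u_0)\ge\tfrac12(1+H^{-1/2})^M\ge2^{M/\sqrt H-1}\ge2B .
\]
Hence $|\sum_hw_hu_h^bQ(u_h)|\ge2B-B\ge1$. Since $\|C_M\|_1\le3^M$ and $\|z\|_1\le4(x+1)$, we have $\|Q\|_1\le(12(x+1))^M$. Expanding $Q$ in powers of $u$ proves the lemma.
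\end{proof}

Fix a constant $A\ge2$. In the rest of this section, $I$ is a set of at most $H+1$ consecutive integers in $[0,2L^A]$, and $k=\lfloor L^{10}\rfloor$.

\begin{lemma}\label{lem:many}
Let $v\in\mathbb Z^I$ be non-zero, with $|v_n|\le2k$ for all $n$. Then $|W_j(v)|\ge\exp(-L^{19/20})$ for at least $L^{1/3}$ indices $j>\sqrt L$.
\end{lemma}

\begin{proof}
Let $n_0$ be the least index with $v_{n_0}\ne0$. Apply Lemma \ref{lem:cheb} with $x=n_0+\alpha$, $w_h=v_{n_0+h}$ and $B=2k(H+1)$, so that $M\ll L^{3/5}\log L$. Take $b=\lfloor\sqrt L\rfloor+1+i(M+1)$ for $0\le i\le L^{1/3}$. This gives distinct indices $j\ll L^{14/15}\log L$ with
\[
|W_j(v)|\ge(\rho/x)^j\big(12(x+1)\big)^{-M}\ge\exp\big(-O(L^{14/15}\log^2L)\big).
\]
Since $14/15<19/20$, the result follows.
\end{proof}

\subsection{Comparison with Haar measure}
Let $\mm$ be the Haar probability measure on the torus $(S^1)^I$, and put
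\[
Y_t=(\lambda_n^{-it})_{n\in I}.
\]
For a Borel set $E\subset(S^1)^I$, let $E^+$ be the set of points whose arguments all differ by less than $L^{-4}$ from those of some point of $E$.

\begin{proposition}\label{prop:haar}
The following hold uniformly in $I$ and $E$, for large $T$.

\textup{(i)} For every $t\in[T,2T]$ we have $\PP_T(Y_t\in E)\le2\mm(E^+)+T^{-9}$.

\textup{(ii)} Fix $c>0$. If $\mm(E)\ge T^{-1+c}$, then
\[
\PP_T\big(Y_t\notin E^+\text{ for all }t\in[T,2T]\big)\le T^{-c/2}.
\]
\end{proposition}

\begin{proof}
Put $\Delta=\exp(2L^{19/20})$ and $\mathcal T=\{T+i\Delta\mid i\in\mathbb Z,\ 0\le i\le T/\Delta^2\}$. Let $w,w'\in\mathbb Z^I$ have entries of absolute value at most $k$, and write $y^w=\prod y_n^{w_n}$.

If $w\ne0$ and $t\in[T,2T]$, then Lemma \ref{lem:many} gives $|W_j(tw)|\ge\Delta^{1/2}$ for at least $L^{1/3}$ indices $j>\sqrt L$. As $1/3+19/20>5/4$, \eqref{eq:fourier} yields
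\begin{equation}\label{eq:one}
|\EE_TY_t^w|\le\exp(-L^{5/4}).
\end{equation}
We claim that also
\begin{equation}\label{eq:two}
|\EE_TY_t^wY_{t'}^{w'}|\le\exp(-L^{5/4})
\end{equation}
for distinct $t,t'\in\mathcal T$ and $(w,w')\ne(0,0)$. Put $v=w+w'$, so that
\[
W_j(tw+t'w')=tW_j(v)+(t'-t)W_j(w').
\]
Suppose $v\ne0$, and take the indices supplied by Lemma \ref{lem:many} for $v$. The first term has absolute value at least $T\Delta^{-1/2}$, and the second at most $k(H+1)T/\Delta$. Suppose instead $v=0$. Then $w'\ne0$ and $|t'-t|\ge\Delta$, and we take the indices supplied for $w'$. In both cases $|W_j(tw+t'w')|\ge\Delta^{1/2}$ for at least $L^{1/3}$ indices $j>\sqrt L$, and \eqref{eq:two} follows.

Consider the probability density $c_k\cos^{2k}(\phi/2)$ with respect to Haar measure on the circle. It is a trigonometric polynomial of degree $k$, and $c_k\le2k+1$. Its mass on $L^{-4}\le|\phi|\le\pi$ is at most $(2k+1)\exp(-kL^{-8}/4)$. Let $\Phi_E$ be the convolution of the indicator function of $E$ with this density in each variable. Then $0\le\Phi_E\le1$, the mean of $\Phi_E$ is $\mm(E)$, and
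\[
\Phi_E\le T^{-10}\ \text{ outside }E^+,\qquad\Phi_{E^+}\ge\tfrac12\ \text{ on }E .
\]
The function $\Phi_E$ has at most $(2k+1)^{H+1}=\exp(O(L^{6/5}\log L))$ non-zero Fourier coefficients, each bounded by $1$. Hence \eqref{eq:one} and \eqref{eq:two} give, in their respective ranges of $t$ and $t'$,
\begin{gather*}
\EE_T\Phi_E(Y_t)=\mm(E)+O(T^{-10}),\\
\EE_T\Phi_E(Y_t)\Phi_E(Y_{t'})=\mm(E)^2+O(T^{-10}).
\end{gather*}
The first formula, applied to $E^+$, proves (i).

For (ii), put $Z=\sum_{t\in\mathcal T}\Phi_E(Y_t)$ and $Z_0=\mm(E)\,\#\mathcal T\ge T^{c-o(1)}$. The two formulas and $\Phi_E^2\le\Phi_E$ give $\EE_T(Z-Z_0)^2\le Z_0+O(T^{-8})$. If no $Y_t$ lies in $E^+$, then $Z\le1$. By Chebyshev's inequality this has probability $O(1/Z_0)$.
\end{proof}

\section{Approximation theorem for $\zeta(s,\alpha,\ba)$}\label{sec:3}
In this section we use the absolute constants
\[
q=2\cdot10^5,\qquad r=4q,\qquad A=5r .
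\]
In Sections \ref{sec:3.1} and \ref{sec:3.2}, $N$ is an integer with
\begin{equation}\label{eq:range}
L^A\le N\le T^{1/(500r)},
\end{equation}
and $m=\lfloor L/(500\log N)\rfloor$. Then $r\le m\le L$ and $T^{1/1000}\le N^m\le T^{1/500}$.

\subsection{Detection of Vinogradov's system}\label{sec:3.1}

\begin{lemma}\label{lem:detect}
Let $X\in[N,2N]$ be an integer and $t\in[T,2T]$. Let $w_h$, for $0\le h\le\sqrt N$, be integers with $\sum|w_h|\le N$. If $\sum w_hh^l\ne0$ for some $1\le l\le m$, then
\[
\Big|\EE\prod_h\lambda_{X+h}^{-itw_h}\Big|\le T^{-10}.
\]
\end{lemma}

\begin{proof}
Put $x=X+\alpha$ and $u_h=x/(x+h)$. Let $b$ be an integer with $2\le b\le100m$. From $h=x(1-u_h)/u_h$ we get
\[
h^l=u_h^b\,x^l(1-u_h)^l\,u_h^{-l-b}.
\]
We truncate the expansion of the last factor in powers of $1-u_h$, and so define
\[
Q(u)=x^l(1-u)^l\sum_{0\le i<4m}\binom{l+b+i-1}{i}(1-u)^i .
\]
The binomial coefficient is at most $2^{l+b+i}$. Moreover $0\le1-u_h\le N^{-1/2}$ and $x(1-u_h)\le N^{1/2}$. As $N$ is large, it follows that
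\[
|h^l-u_h^bQ(u_h)|\le N^{m/2}2^{l+b+1}(2N^{-1/2})^{4m}\le2^{106m}N^{-3m/2}\le\frac1{2N}.
\]
Since $\sum w_hh^l$ is a non-zero integer, we obtain $|\sum w_hu_h^bQ(u_h)|\ge1/2$.

We have $\deg Q<5m$ and $\|Q\|_1\le(6N)^m2^{109m}\le N^{2m}/2$. Hence $|\sum w_hu_h^j|\ge N^{-2m}$ for some $j$ with $b\le j<b+5m$. Taking $b=2+5mi$ for $0\le i<20$, we find twenty indices $2\le j\le102m$ with
\[
t\,(\rho/x)^j\Big|\sum_hw_hu_h^j\Big|\ge TN^{-206m}\ge T^{1/2}.
\]
Now apply \eqref{eq:fourier}.
\end{proof}

\subsection{A large value estimate uniform in the degree}\label{sec:3.2}
For each $N$, fix a prime $p$ with $\frac12N^{1/(2r)}\le p\le N^{1/(2r)}$. Then $p^r\le\sqrt N$, $p\ge L^2\ge m^2$ and $p^q\ge N^{1/12}$.

\begin{proposition}\label{prop:large}
For every integer $X\in[N,2N]$ and every $t\in[T,2T]$,
\[
\PP\Big(\Big|\sum_{0\le h<p^r}\lambda_{X+h}^{-it}\Big|\ge2^qp^{r-1/2}\Big)\le2T^{-8}.
\]
\end{proposition}

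\begin{proof}
By a class modulo $p^i$ we mean a residue class intersected with $[0,p^r)$. For a class $C$, let $S(C)$ be the average of $\lambda_{X+h}^{-it}$ over $h\in C$. A \emph{tower} is a family $C_{i,l}$, with $0\le i<q$ and $1\le l\le m$, such that $C_{i,1},\dots,C_{i,m}$ are distinct classes modulo $p^{i+1}$, all contained in $C_{i-1,1}$ if $i\ge1$. There are at most $p^{mq}$ towers.

Suppose that $C$ is a class modulo $p^i$, where $i<q$, and that $|S(C)|\ge\beta\ge2p^{-1/2}$. Since all averages are bounded by $1$, at least $p\beta/2\ge m$ of the subclasses $C'$ of $C$ modulo $p^{i+1}$ have $|S(C')|\ge\beta/2$. Using this $q$ times, we see that the event in the proposition produces a tower with
\begin{equation}\label{eq:tower}
\prod_{i,l}|S(C_{i,l})|^2\ge p^{-mq}.
\end{equation}

Fix a tower. Choose $h_{i,l},h'_{i,l}\in C_{i,l}$ independently and uniformly, and let $\Pi$ be the probability that
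\begin{equation}\label{eq:vin}
\sum_{i,l}h_{i,l}^{\,j}=\sum_{i,l}(h'_{i,l})^j\qquad(1\le j\le m).
\end{equation}
Expanding the product and using Lemma \ref{lem:detect}, we get
\begin{equation}\label{eq:mean}
\EE\prod_{i,l}|S(C_{i,l})|^2\le\Pi+T^{-10}.
\end{equation}

To bound $\Pi$, fix all $h'_{i,l}$ and count the possible $h_{i,l}$ successively for $i=0,1,\dots,q-1$. Fix $\xi\in C_{q-1,1}$. By the binomial theorem, \eqref{eq:vin} remains true when $\xi$ is subtracted from every variable.

At stage $i$, write $h_{i,l}=\xi+p^iz_l$. The integers $z_1,\dots,z_m$ have prescribed and distinct residues modulo $p$. The variables of the earlier stages are known, and those of the later stages are congruent to $\xi$ modulo $p^{i+1}$. Reading the $j$-th equation modulo $p^{(i+1)j}$ therefore determines $\sum_lz_l^j$ modulo $p^j$. Thus there are at most $p^{r(r-1)/2}$ possibilities for these $m$ power sums modulo $p^r$.

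Since $p>m$, Newton's identities then determine $\prod_l(z-z_l)$ modulo $p^r$. Its roots are simple modulo $p$, so Hensel's lemma determines each $z_l$ modulo $p^r$. This determines each $h_{i,l}$. As $\#C_{i,l}\ge p^{r-q}$ and $r=4q\le m$, we conclude that
\[
\Pi\le p^{qr^2/2-mq(r-q)}\le p^{2mq^2-3mq^2}=p^{-mq^2}.
\]

By \eqref{eq:tower}, \eqref{eq:mean} and Markov's inequality, the probability in the proposition is at most $p^{2mq}(p^{-mq^2}+T^{-10})$. Finally, $p^{2mq}\le N^m\le T$ and
\[
p^{mq(q-2)}\ge p^{mq^2/2}\ge N^{mq/24}\ge T^{q/24000}\ge T^8 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
For \eqref{eq:expsum} it suffices to treat $t\in[T,2T]$ with $T$ large. We may also assume $t\in T^{-1}\mathbb Z$, since moving $t$ by $1/T$ changes the sum by $O(\log N)$. This leaves $O(T^2)$ values of $t$. There are three ranges of $N$.

\emph{The range $H/2\le N\le L^A$.} Let $I\subset[0,2L^A]$ consist of at most $H$ consecutive integers. Hoeffding's inequality gives $\mm(|\sum_{n\in I}y_n|\ge5\sqrt{HL})\le4T^{-25/4}$. By Proposition \ref{prop:haar}(i), the inequality $|\sum_{n\in I}\lambda_n^{-it}|<6\sqrt{HL}$ fails with probability $O(T^{-6})$. So almost surely it holds for all $I$ and all our $t$, once $T$ is large. Splitting $(N,N']$ into $O(N/H)$ such sets, we bound the sum by $O(NL^{-1/10})=O(N^{1-1/(10A)})$.

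\emph{The range \eqref{eq:range}.} There are $O(T^4)$ triples $(N,X,t)$. So almost surely none of the events in Proposition \ref{prop:large} occurs, once $T$ is large. Split $(N,N']$ into intervals of length $p^r$ and a remainder of length at most $\sqrt N$. The sum is then $O(Np^{-1/2}+\sqrt N)=O(N^{1-1/(4r)})$.

\emph{The range $T^{1/(500r)}<N\le t$.} Choose an integer $2\le d\le500r+2$ with $N^{d-3/2}\le t\le N^{d-1/2}$, and put $D=2^{d-1}$. By \eqref{eq:deriv}, the $d$-th derivative of $t\ell(x+\alpha)$ has size $tN^{-d}$ on $[N,2N]$. Van der Corput's test \cite[Theorem 5.13]{Titch} bounds the sum by
\[
O\big(N^{1-1/(4D-4)}+N^{1-2/D+3/(4D-4)}\big).
\]
Both exponents are less than $1$, and $d$ is bounded. This completes the proof of \eqref{eq:expsum}, with a small absolute $\delta$.

For $1/2\le\sigma\le2$ we have $\zeta(s,\alpha)=\sum_{n\le t}(n+\alpha)^{-s}+O(t^{-\sigma})$ by \cite[Theorem III.2.1]{KV}. For $n>t$ we have $\lambda_n^{-s}-(n+\alpha)^{-s}\ll tn^{-2-\sigma}$. Therefore
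\[
\zeta(s,\alpha,\ba)=\sum_{n\le t}\lambda_n^{-s}+O(t^{-\sigma}).
\]
If $\sigma\ge1-\delta$, then by \eqref{eq:expsum} and partial summation a dyadic block beginning at $M\ge N$ contributes $O(M^{-\delta})$. This proves \eqref{eq:approx}. \qed

\subsection{Passage to the torus}
Let $\mu_n$ be defined in the same way as $\lambda_n$, but with $a_j$ replaced by $0$ for $j>\sqrt L$. Then $\log\mu_n=\log\lambda_n+O(4^{-\sqrt L})$, and the $\mu_n$ are not random under $\PP_T$. From now on $I=\{0,\dots,H\}$, and
\[
F(s,y)=\sum_{n=0}^Hy_n\mu_n^{-s}\qquad\big(y\in(S^1)^I\big).
\]
By \eqref{eq:approx}, for almost all $\ba$ we have
\begin{equation}\label{eq:torus}
\zeta(s+it,\alpha,\ba)=F(s,Y_t)+O(L^{-\delta})
\end{equation}
uniformly for $t\in[T,2T]$, $\sigma_0\le\RE s\le2$ and $|\IM s|\le2L$. Moving every $y_n$ by $O(L^{-4})$ changes $F(s,y)$ by $O(L^{-2})$.

\section{Proof of the main result}\label{sec:4}
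Fix $\sigma_0\le\sigma\le1$. We normalize $F$ by setting
\[
\Xi(y)=\frac{\RE F(\sigma,y)}{L^{1-\sigma}}\quad(\sigma<1),\qquad
\Xi(y)=\RE F(1,y)-\sum_{n\le L}\frac1{\mu_n}\quad(\sigma=1).
\]
Put $v_0=G(\sigma)^\sigma\sigma^{-\sigma}(1-\sigma)^{\sigma-1}$ if $\sigma<1$, and $v_0=G(1)+1$ if $\sigma=1$.

\begin{lemma}\label{lem:ld}
For every $\epsilon>0$ there is $c>0$ such that, for large $T$ and all $\ba$,
\[
\mm(\Xi\ge v_0+\epsilon)\le T^{-1-c},\qquad\mm(\Xi\ge v_0-\epsilon)\ge T^{-1+c}.
\]
\end{lemma}

\begin{proof}
We first show that, for fixed $u>0$ and uniformly in $\ba$,
\begin{equation}\label{eq:laplace}
\frac1L\log\int e^{uL\Xi}\,d\mm\ \to\ \Lambda(u):=
\begin{cases}G(\sigma)u^{1/\sigma}&(\sigma<1),\\ u\log u+G(1)u&(\sigma=1).\end{cases}
\end{equation}
With $\kappa=uL^\sigma$, independence gives
\[
\log\int e^{\kappa\RE F(\sigma,y)}\,d\mm=\sum_{n=0}^H\log I_0(\kappa\mu_n^{-\sigma}).
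\]
For $z\ge0$, the function $\log I_0(z)$ is increasing, has derivative at most $1$, and is $O(z^2)$. Extending the sum to all $n$ therefore costs $O(\kappa^2H^{1-2\sigma})=o(L)$.

Let $\sigma<1$. Replacing $\mu_n$ by $n+\alpha$, and then the sum by an integral, costs $O(\kappa)=o(L)$. The integral equals $G(\sigma)\kappa^{1/\sigma}$.

Let $\sigma=1$. For $n\le\kappa$ write $\log I_0(z)=z-\psi(z)$, where $\psi$ is increasing and $O(\log(2+z))$. Comparison with integrals shows that the complete sum equals
\[
\kappa\sum_{n\le\kappa}\frac1{\mu_n}+G(1)\kappa+O(\log\kappa).
\]
Since $\sum_{n\le\kappa}\mu_n^{-1}=\sum_{n\le L}\mu_n^{-1}+\log u+o(1)$, we obtain \eqref{eq:laplace} in this case too.

The function $u\Lambda'(u)-\Lambda(u)$ is strictly increasing. It equals $1$ at the point $u_0=(\sigma/((1-\sigma)G(\sigma)))^\sigma$ if $\sigma<1$, and at $u_0=1$ if $\sigma=1$. In both cases $\Lambda'(u_0)=v_0$. Markov's inequality at $u_0$ now gives $\mm(\Xi\ge v_0+\epsilon)\le T^{-1-u_0\epsilon+o(1)}$.

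For the lower bound, choose $0<u<u_0$ with $v:=\Lambda'(u)>v_0-\epsilon/2$. Then $uv-\Lambda(u)<1$. Let $0<\eta<\epsilon/2$, and consider the probability measure proportional to $e^{uL\Xi}\,d\mm$. Under it, the event $|\Xi-v|\ge\eta$ has probability $o(1)$. This follows from Markov's inequality and \eqref{eq:laplace} at points slightly larger and slightly smaller than $u$. Hence
\[
\mm(|\Xi-v|<\eta)\ge T^{\Lambda(u)-uv-u\eta+o(1)},
\]
and it suffices to take $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Define $\Xi^*$ in the same way as $\Xi$, with $|F|$ in place of $\RE F$. Fix $\epsilon>0$.

If $\Xi^*(y)\ge v_0+2\epsilon$, then $\Xi(\omega y)\ge v_0+\epsilon$ for some $\lfloor L^2\rfloor$-th root of unity $\omega$, because $F\ll H$. By rotation invariance and Lemma \ref{lem:ld}, this event has measure at most $L^2T^{-1-c}$. Proposition \ref{prop:haar}(i) gives
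\[
\PP_T\big(\Xi^*(Y_t)\ge v_0+3\epsilon\big)\ll L^2T^{-1-c}+T^{-9}.
\]
We sum this over $t\in[T,2T]\cap L^{-5}\mathbb Z$. Between neighbouring grid points, each coordinate of $Y_t$ moves by $O(L^{-4})$. So almost surely $\Xi^*(Y_t)\le v_0+4\epsilon$ for all $t\in[T,2T]$, once $T$ is large.

Next, apply Proposition \ref{prop:haar}(ii) to $E=\{\Xi\ge v_0-\epsilon\}$. Almost surely, every large $T$ admits $t\in[T,2T]$ with $\Xi^*(Y_t)\ge v_0-2\epsilon$.

Letting $\epsilon\to0$ along a sequence, we find that $\max_{T\le t\le2T}\Xi^*(Y_t)\to v_0$ almost surely. By \eqref{eq:torus}, the maximum of $|\zeta(\sigma+it,\alpha,\ba)|$ on $[T,2T]$ is therefore $(v_0+o(1))L^{1-\sigma}$ if $\sigma<1$, and $\log L+\gamma(\alpha,\ba)+v_0+o(1)$ if $\sigma=1$. The main terms increase to infinity and change negligibly when $T$ is doubled. The theorem follows.
\end{proof}

\section{Universality and zeros in short intervals}\label{sec:5}
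Let $U$ be an open rectangle with sides parallel to the axes, whose closure lies in $\sigma_0<\sigma<1$. Let $\sigma_U$ be the abscissa of its left side. Denote by $A^2(U)$ the Bergman space of square-integrable analytic functions on $U$, and by $\|\cdot\|$ its norm. For independent variables $y_n$ uniformly distributed on $S^1$, the series
\[
\mathcal Z(s)=\sum_{n=0}^\infty y_n\lambda_n^{-s}
\]
converges in mean square in $A^2(U)$.

\subsection{Support and limit theorem}

\begin{lemma}\label{lem:supp}
For every $\ba$, the support of $\mathcal Z$ is $A^2(U)$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Proposition 4.7]{Mine}: for every $M\ge0$, the sums $\sum_{M<n\le N}\beta_n(n+\frac12)^{-s}$ with $N>M$ and $|\beta_n|\le1$ are dense in $A^2(U)$.

Let $f\in A^2(U)$ and $\epsilon>0$. Choose $M$ such that
\[
\sum_{n>M}\|\lambda_n^{-s}-(n+\tfrac12)^{-s}\|<\epsilon,\qquad\sum_{n>M}\|\lambda_n^{-s}\|^2<\epsilon^2 .
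\]
Put $\beta_n=1$ for $n\le M$. The quoted result then supplies $N$ and further $|\beta_n|\le1$ with $\|f-\sum_{n\le N}\beta_n\lambda_n^{-s}\|<2\epsilon$. Choosing independent random points of $S^1$ with means $\beta_n$ and computing the variance, we find $\gamma_n\in S^1$ with $\|f-\sum_{n\le N}\gamma_n\lambda_n^{-s}\|<3\epsilon$.

With positive probability, the same inequality holds with $y_n$ in place of $\gamma_n$. Independently, $\|\sum_{n>N}y_n\lambda_n^{-s}\|<2\epsilon$ with probability at least $3/4$. Hence $\|\mathcal Z-f\|<5\epsilon$ with positive probability.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $2-2\sigma_U<\theta<1$. For almost all $\ba$ the following holds. Choose any $t=t(T)\in[T,2T]$, and let $\tau$ be uniformly distributed on $[0,L^\theta]$. Then $\zeta(s+it+i\tau,\alpha,\ba)$ converges in law to $\mathcal Z$ in $A^2(U)$ as $T\to\infty$.
\end{proposition}

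\begin{proof}
For $J\subset I$ and $y\in\mathbb C^I$, define the seminorm
\[
\Psi_J(y)=\Big(\frac1{L^\theta}\int_0^{L^\theta}\Big\|\sum_{n\in J}y_n\mu_n^{-s-i\tau}\Big\|^2d\tau\Big)^{1/2}.
\]
By \eqref{eq:deriv} and the Montgomery--Vaughan inequality \cite[Corollary 2]{MV}, for $0\notin J$ we have
\begin{equation}\label{eq:MV}
\Psi_J(y)^2\ll\sum_{n\in J}|y_n|^2\Big(1+\frac n{L^\theta}\Big)n^{-2\sigma_U}.
\end{equation}
Put $\eta_T=L^{2-2\sigma_U-\theta}$, which tends to $0$. For $J=(N,L]$ and every $y$ on the torus, \eqref{eq:MV} gives $\Psi_J(y)^2\ll N^{1-2\sigma_U}+\eta_T$.

Now let $J=(L,H]$. By \eqref{eq:MV}, the convex function $\Psi_J$ has Euclidean Lipschitz constant $O(\sqrt{\eta_T/L})$. Also $\int\Psi_J^2\,d\mm\ll L^{1-2\sigma_U}\le\eta_T$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that a convex $1$-Lipschitz function of independent variables in the closed unit disc exceeds its mean by $u$ with probability $O(e^{-cu^2})$, where the constants are absolute. Hence $\mm(\Psi_J\ge C\sqrt{\eta_T})\le T^{-4}$ for a large constant $C$.

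Apply Proposition \ref{prop:haar}(i) at the points $t\in[T,2T]\cap T^{-1}\mathbb Z$. Passing from $E$ to $E^+$, or between neighbouring grid points, changes $\Psi_J$ by $o(\sqrt{\eta_T})$. So almost surely $\Psi_J(Y_t)^2\ll\eta_T$ for all $t\in[T,2T]$, once $T$ is large. Together with \eqref{eq:torus}, this gives for every fixed $N\ge1$
\[
\frac1{L^\theta}\int_0^{L^\theta}\Big\|\zeta(s+it+i\tau,\alpha,\ba)-\sum_{n\le N}\lambda_n^{-s-it-i\tau}\Big\|^2d\tau\ll N^{1-2\sigma_U}+o(1),
\]
uniformly in $t$.

For a non-zero finitely supported integer sequence $w$, some $W_j(w)$ with $j\ge2$ is non-zero, by Vandermonde's determinant. Thus the numbers $\log\lambda_n$ are almost surely linearly independent over $\mathbb Q$. Each non-trivial Fourier coefficient of the law of $(\lambda_n^{-it-i\tau})_{n\le N}$ is then $O(L^{-\theta})$, uniformly in $t$. So this law tends to Haar measure. Letting $N\to\infty$ and using \cite[Theorem 3.2]{Bill} completes the proof.
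\end{proof}

\subsection{Proofs of Theorems \ref{thm:short} and \ref{thm:zeros}}

\begin{proof}[Proof of Theorem \ref{thm:short}\textup{(i)}]
Take $\ba$ for which Proposition \ref{prop:limit} holds for all rational rectangles and rational exponents. Given $K$ and $\theta$, choose such a rectangle $U\supset K$ and a rational $\theta'$ with $2-2\sigma_U<\theta'<\min\{\theta,1\}$.

The set of $g\in A^2(U)$ with $\sup_K|g-f|<\epsilon$ is open. It is non-empty by Mergelyan's theorem. By Lemma \ref{lem:supp}, it contains $\mathcal Z$ with some probability $c>0$. By Proposition \ref{prop:limit} and the portmanteau theorem, the required shifts have relative measure at least $c-o(1)$ in every interval $[t,t+L^{\theta'}]$ with $t\in[T,2T]$.

An interval $[t,t+V]$ with $V\ge(\log t)^\theta$ is a union of consecutive intervals of this kind and a remainder of length at most $(\log(t+V))^{\theta'}=o(V)$. This proves (i).
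\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}\textup{(ii)}]
Choose $0<\eta<1/2$ such that $c:=(1-\eta)(1-\sigma)-\theta/2>0$. Put $N=\lfloor L^{1-\eta}\rfloor$, $B=20L^\theta$, and
\[
\gamma_n=\exp\Big(iB\Big(\frac nN-\frac32\log\frac nN\Big)\Big)\qquad(N<n\le2N).
\]
Let $|\tau|\le2L^\theta$, and put $\beta=3/2+\tau/B\in[1.4,1.6]$. Replacing $\mu_n$ by $n$ and the sum by an integral, we get
\[
\sum_{N<n\le2N}\gamma_n\mu_n^{-\sigma-i\tau}
=N^{1-\sigma-i\tau}\int_1^2u^{-\sigma}e^{iB(u-\beta\log u)}\,du+O(BN^{-\sigma}).
\]
The error is $o(1)$, since $\theta<1/5$ and $\sigma>9/10$. The phase has a single stationary point $u=\beta$, which is non-degenerate and stays away from the endpoints. By the method of stationary phase, the integral has absolute value $\asymp B^{-1/2}$, uniformly in $\tau$. Hence the sum has absolute value $\gg L^c$.

Let $E$ be the set of $y$ such that $|y_n-\gamma_n|\le L^{-2}$ for $N<n\le2N$ and
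\[
\sup_{|\tau|\le2L^\theta}\Big|\sum_{n\in I\setminus(N,2N]}y_n\mu_n^{-\sigma-i\tau}\Big|\le2\log L .
\]
The second condition has probability at least $1/2$. Indeed, $\sum\mu_n^{-2\sigma}\ll1$, so Hoeffding's inequality applies on a grid of values of $\tau$ with spacing $L^{-2}$. The two conditions are independent, and so $\mm(E)\ge\frac12(\pi L^2)^{-N}=T^{-o(1)}$.

On $E^+$ we have $|F(\sigma+i\tau,y)|\gg L^c$ for all $|\tau|\le2L^\theta$. By Proposition \ref{prop:haar}(ii), almost surely every large $T$ admits $t\in[T,2T]$ with $Y_t\in E^+$. By \eqref{eq:torus}, these values of $t$ form the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Choose a closed disc $K$ with real centre $s_0$ and radius $\epsilon$ inside the strip $\sigma_1<\sigma<\sigma_2$, such that $\theta>2-2\sigma_K$. Apply Theorem \ref{thm:short}(i) with $f(s)=s-s_0$. It gives a set of shifts $\tau$ of measure $\gg V$ in the interval under consideration.

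By Rouch\'e's theorem, each such $\tau$ yields a zero within distance $\epsilon$ of $s_0+i\tau$. A given zero arises from a set of $\tau$ of measure at most $2\epsilon$. After discarding the $\tau$ within $\epsilon$ of the ends of the interval, we obtain $\gg V$ distinct zeros in the rectangle.
\end{proof}

\end{document}
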